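\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
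\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{On Hermitian manifolds whose Gauduchon connection is Ambrose-Singer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55 (primary), 53C05, 53C28, 53C30 (secondary)}
\keywords{Ambrose-Singer connection, Gauduchon connections, Bismut connection, parallel torsion, twistor space}

\begin{abstract}
For every real $t$ and in every dimension, we determine the complete simply-connected Hermitian manifolds whose $t$-Gauduchon connection has parallel torsion and curvature. For $t\neq0$, which includes the Bismut connection, we also give the local classification when only the torsion is assumed parallel.
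\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A connection is called \emph{Ambrose-Singer} when its own torsion and curvature are parallel. Metric connections of this kind characterize local homogeneity \cite{AS}, and Hermitian ones characterize local Hermitian homogeneity \cite{Sek}. If the connection is prescribed in advance, one expects an explicit list of spaces. For the Levi-Civita connection this is Cartan's list of symmetric spaces.

A Hermitian manifold $(M^n,g)$ carries the line of Gauduchon connections
\[
\nabla^t=(1-t)\nabla^c+t\nabla^b,\qquad t\in\R,
\]
through the Chern connection $\nabla^c$ and the Strominger-Bismut connection $\nabla^b$. Ni and Zheng \cite{NZ1} asked for which compact Hermitian manifolds a given one of these is Ambrose-Singer. We answer this question, up to covering, for all $t$. Compactness plays no role in our arguments, so we omit it from their terminology.

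\begin{definition}
A Hermitian manifold is \emph{$t$-GAS} if $\nabla^t$ is Ambrose-Singer.
\end{definition}

The case $t=0$ is understood. The main theorems of \cite{NZ1} say that a compact $0$-GAS manifold of dimension at most four is covered by the product of a Hermitian symmetric space and a complex Lie group. This was extended to complete manifolds of any dimension in \cite{NZ2}. Recently Ni \cite{Ni} obtained a local normal form for all metrics with parallel Chern torsion. He also determined the irreducible holonomy representations of Hermitian connections with non-zero parallel torsion.

For $t=1$ there are several partial classifications. Barbaro and Pediconi \cite{BP} proved a reduction theorem for simply-connected $1$-GAS manifolds, and classified them in the compact, the non-compact semisimple and the nilpotent settings; see also \cite{PZ}. Metrics with parallel Bismut torsion have been classified in the pluriclosed case \cite{BPT} and for holonomy in $\mathsf{Sp}(m)\mathsf U(1)$ \cite{Al}, and studied in detail on balanced threefolds \cite{ZZ}. For $t\ne0,1$ the classification was proposed as an open project in \cite{NZ2}, where our parameter is doubled. There it was shown that complex simple groups are examples and that compact examples are balanced.

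The following spaces occur in our results. Each metric may be multiplied by a constant.

\smallskip
\noindent(a) \emph{Simple groups.} These are the simply-connected complex simple Lie groups, with a left-invariant Hermitian metric that is right-invariant under a maximal compact subgroup.

\smallskip
\noindent(b) \emph{The sevenfold} $X^7=\mathsf{Spin}_0(7,1)/\mathsf G_2$, with the invariant Hermitian structure given in \cite{Ni} and recalled in \S3.

\smallskip
\noindent(c) \emph{Twistor spaces.} Let $K\subset\mathsf{SO}(2m)$ be a connected Lie subgroup whose Lie algebra contains a complex structure $J_0$ of $\R^{2m}$. The adjoint orbit $F$ of $J_0$ is a compact Hermitian symmetric space, on which we fix an invariant metric. Let $N^{2m}$ be a Riemannian manifold with a parallel $K$-structure. The associated bundle $Z\to N$ with fibre $F$ has a submersion metric and a tautological almost complex structure (see \S4). We need three kinds, the first two for $t\neq0,\frac12$.
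\begin{itemize}
\item \emph{Symmetric of type $t$.} Here $N=G/K$ is an irreducible symmetric space, of compact type if $t(2t-1)>0$ and of non-compact type otherwise, and $F$ is not a point. The metrics on $N$ and $F$ are $\varepsilon\kappa$ and $(2-\frac1t)\varepsilon\kappa$, where $\kappa$ is the Killing form of $G$ and $\varepsilon$ is a constant.
\item \emph{Quaternionic of type $t$.} Here $N$ is quaternionic K\"ahler, with scalar curvature of the sign of $t(2t-1)$, and $F$ is the usual twistor sphere, with the radius determined by \eqref{eq:star}. In real dimension four, quaternionic K\"ahler means Einstein and half conformally flat.
\item \emph{Split.} Here every point of $F$ is a parallel complex structure on $N$, so that $Z=N\times F$ as a Riemannian manifold.
\end{itemize}
The spaces of the first kind are those of \cite{Br}. They correspond to the gradings $\fg_{-2}\oplus\dots\oplus\fg_2$ of complex simple Lie algebras with $\fg_1,\fg_2\ne0$, that is, to the choice of one node of mark $2$ or two nodes of mark $1$ in a Dynkin diagram.

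\smallskip
\noindent(d) \emph{Levi bundles.} Let $U$ be a compact semisimple group with a bi-invariant metric $q$, let $L$ be the centralizer of a torus, and fix an invariant complex structure on the flag manifold $U/L$. Let $\fk$ be a semisimple ideal of the Lie algebra $\fl$ of $L$, possibly zero, and let $G$ be the adjoint group of $\fk_\C$. Embed $L$ in $U\times G$ by $l\mapsto(l,\operatorname{Ad}(l)|_{\fk_\C})$. The tangent space of $(U\times G)/L$ at the origin is $\fl^\perp\oplus\fk_\C$. Give it the natural complex structure and the metric equal to $q$ on $\fl^\perp$ and to $2q\oplus2q$ on $\fk\oplus\sqrt{-1}\,\fk$. We call the universal cover $P$ of this $G$-bundle over $U/L$ a Levi bundle.

\smallskip
\noindent(e) \emph{Abelian extensions.} Let $B$ be a Hermitian manifold and $\fa$ a Hermitian vector space. Let $M\to B$ be a principal bundle whose group is connected and abelian with Lie algebra $\fa$, and let $\theta$ be a connection form. Define endomorphisms $\Phi_a$ of $TB$, for $a\in\fa$, by
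\[
g(\Phi_ax,y)=g(d\theta(x,y),a).
\]
Suppose that the $\Phi_a$ are $\nabla^b$-parallel and commute with $J$ and with each other. Then $M$, with the metric $g_B+|\theta|^2$ and the lifted complex structure, is called an abelian extension of $B$.

\smallskip
Our first result is the following. In every product, some of the factors may be absent.

\begin{theorem}\label{thm:AS}
A complete simply-connected Hermitian manifold is $t$-GAS if and only if it is holomorphically isometric to one of the following.
\begin{enumerate}
\item[(i)] For $t=0$: the product of a Hermitian symmetric space and a complex Lie group with a left-invariant metric.
\item[(ii)] For $t\neq0,\frac12,1$: a product of a Hermitian symmetric space, simple groups, symmetric twistor spaces of type $t$ and, when $t=\frac13$, copies of $X^7$.
\item[(iii)] For $t=\frac12$: a product of a Hermitian symmetric space, simple groups and a split twistor space $\R^{2m}\times F$.
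\item[(iv)] For $t=1$: an abelian extension of $\C^k\times\Omega\times P$, where $\Omega$ is a Hermitian symmetric space of non-compact type and $P$ is a Levi bundle.
\end{enumerate}
\end{theorem}

Part (i) is the theorem of \cite{NZ2}. To our knowledge parts (ii)--(iv) are new. The extensions in (iv) are described explicitly in \S6. A Levi bundle is a flag manifold when $\fk=0$, and a product of simple groups when $\fk$ is the Lie algebra of $U$. The smallest one which is not a product of these two kinds is a fivefold fibred over $\C\mathbb P^2$.

Our second result removes the hypothesis on the curvature. Together with Ni's normal form for $t=0$, it describes the metrics with parallel torsion along the whole Gauduchon line.

\begin{theorem}\label{thm:PT}
Let $t\ne0$. The connection $\nabla^t$ of a Hermitian manifold has parallel torsion if and only if every point has a neighborhood holomorphically isometric to an open subset of one of the following.
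\begin{enumerate}
\item[(i)] For $t\neq\frac12,1$: a product of a K\"ahler manifold, simple groups, symmetric and quaternionic twistor spaces of type $t$ and, when $t=\frac13$, copies of $X^7$.
\item[(ii)] For $t=\frac12$: a product of a K\"ahler manifold, simple groups and a split twistor space.
\item[(iii)] For $t=1$: an abelian extension of a product of a K\"ahler manifold, a Levi bundle and quaternionic twistor spaces of type $1$.
\end{enumerate}
\end{theorem}

In the dimensions treated in \cite{NZ1} the list is short.

\begin{corollary}\label{cor:low}
Let $t\neq0,1$. Every manifold in Theorem \ref{thm:AS} covers a compact $t$-GAS manifold. The non-K\"ahler ones of dimension at most four are the following threefolds and their products with a curve of constant curvature: the group $\mathsf{SL}_2(\C)$, and the twistor spaces
\begin{itemize}
\item of $S^4$ and $\C\mathbb P^2$, if $t<0$ or $t>\frac12$;
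\item of $\R^4$, if $t=\frac12$;
\item of the hyperbolic spaces $\R\mathbb H^4$ and $\C\mathbb H^2$, if $0<t<\frac12$.
\end{itemize}
\end{corollary}

Write $\Ric(y,z)=\tr(x\mapsto R(x,y)z)$ for the Ricci tensor of a Hermitian connection, called the third Ricci curvature in \cite{NZ2}. The first Ricci curvature is the complex trace of $R(x,y)$. It was asked in \cite{NZ2} whether $\Ric=0$ forces a $t$-GAS manifold to be flat when $t\ne0,1$. For $t=1$, Conjecture 1.6 of \cite{NZ2} predicts flatness when the first and third Ricci curvatures both vanish, and this is proved there for $n\le4$.

\begin{corollary}\label{cor:AK}
{\rm(i)} Let $t\ne0,1$ and suppose that $\nabla^t$ has parallel torsion. Then $g$ is balanced. If $\Ric=0$, then $g$ is K\"ahler. In particular, a $t$-GAS manifold with $\Ric=0$ is flat.

{\rm(ii)} There is a $1$-GAS Calabi-Eckmann structure on $S^5\times S^5$ whose first and third Bismut Ricci curvatures vanish and which is not Bismut flat. So the conjecture fails in every dimension $n\geq5$.
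\end{corollary}

In \S2 we collect the consequences of the Bianchi identity and isolate the directions in which the curvature can fail to be parallel. This use of Berger's list follows Cleyton and Swann \cite{CS}; compare \cite{CMS,Ni}. In \S3 we determine the algebra defined by the torsion when $t\ne0,1$. Its nilpotent part leads to twistor spaces in \S4, much as in Nagy's work on nearly K\"ahler manifolds \cite{Na}. The Bismut connection is treated in \S5, and the results above are proved in \S6.

\section{Gauduchon connections with parallel torsion}

Let $\nabla=\nabla^t$, with torsion $\tau$ and curvature $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. The letter $T$ always denotes the Chern torsion. Tensors are extended complex multilinearly. Fix $p\in M$, put $V=T_p^{1,0}M$, and write $\langle X,Y\rangle=g(X,\overline Y)$ for $X,Y\in V$. The product $T$ makes $V$ an anticommutative algebra, the \emph{torsion algebra}. Let $T_X=T(X,\cdot)$, with adjoint $T_X^*$. For vector fields of type $(1,0)$,
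\begin{equation}\label{eq:conn}
\nabla_XY=\nabla^c_XY-tT_XY,\qquad \nabla_{\overline X}Y=\nabla^c_{\overline X}Y+tT_X^*Y,
\end{equation}
and therefore
\begin{equation}\label{eq:tor}
\tau(X,Y)=(1-2t)T(X,Y),\qquad \tau(X,\overline Y)=t\,\overline{T_X^*Y}-t\,T_Y^*X .
\end{equation}

\begin{lemma}\label{lem:rec}
Suppose that a connection on an almost Hermitian manifold preserves $g$ and $J$, and that its torsion has the form \eqref{eq:tor} for some tensor $T:\Lambda^2T^{1,0}M\to T^{1,0}M$. Then $J$ is integrable, $T$ is the Chern torsion, and the connection is $\nabla^t$.
\end{lemma}

\begin{proof}
The bracket $[X,Y]=\nabla_XY-\nabla_YX-\tau(X,Y)$ has type $(1,0)$, so $J$ is integrable. Define $\nabla^c$ by \eqref{eq:conn}. It preserves $g$ and $J$, and its torsion is $T$, with no $(1,1)$-part. Hence it is the Chern connection.
\end{proof}

\emph{From now on we assume that $\nabla\tau=0$.} By \eqref{eq:tor} this is equivalent to $\nabla T=0$. In local arguments, every manifold is replaced by a simply-connected neighborhood of its base point, so small that further shrinking does not change the holonomy algebra $\fh$ of $\nabla$. This algebra acts on $V$ by skew-Hermitian derivations, and we regard $\fh_\C$ as a subalgebra of $\mathfrak{gl}(V)$.

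We use the following standard facts from \cite[Ch.~VI, \S7 and Ch.~X]{KN}. If $\nabla R=0$, then the values of $g,J,\tau,R$ at $p$ determine $M$ locally. They determine it globally if $M$ is complete and simply-connected. In this case $\fh$ is spanned by the values of $R$, and with $\fm=T_pM$ the space $\fg=\fh\oplus\fm$ is a Lie algebra, the \emph{transvection algebra}, under
\begin{equation}\label{eq:nom}
[A,x]=Ax,\qquad [x,y]=-R(x,y)-\tau(x,y)\qquad(A\in\fh,\ x,y\in\fm).
\end{equation}
Conversely, the canonical connection of a reductive homogeneous space has torsion and curvature given by \eqref{eq:nom}, and it makes all invariant tensors parallel.

Since the torsion is parallel, the first Bianchi identity reads
\begin{equation}\label{eq:B1}
\mathfrak S\,R(x,y)z=\mathfrak S\,\tau(\tau(x,y),z),
\end{equation}
where $\mathfrak S$ is the cyclic sum. Put $\cJ(X,Y,Z)=\mathfrak S\,T(X,T(Y,Z))$.

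\begin{lemma}\label{lem:20}
We have $(1-3t)\cJ=0$. Moreover, as endomorphisms of $V$,
\begin{equation}\label{eq:20}
R(X,Y)=\tfrac12t(t-1)D(X,Y),\qquad\text{where}\quad D(X,Y)=T_{T(X,Y)}+[T_X,T_Y].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:tor}, the $(0,1)$-part of \eqref{eq:B1} for $X,Y,\overline Z$ is
\[
R(X,Y)\overline Z=t(1-2t)\overline{T^*_{T(X,Y)}Z}-t^2\,\overline{T_X^*T_Y^*Z}+t^2\,\overline{T_Y^*T_X^*Z}.
\]
As $R(X,Y)$ is skew for $g$, this means that on $V$
\begin{equation}\label{eq:20a}
R(X,Y)=t(2t-1)T_{T(X,Y)}-t^2[T_X,T_Y].
\end{equation}
Insert this in \eqref{eq:B1} for $X,Y,Z$. The result is $(t-4t^2)\cJ=-(1-2t)^2\cJ$, that is, $(1-3t)\cJ=0$. If $\cJ=0$, then $[T_X,T_Y]=T_{T(X,Y)}$ and \eqref{eq:20a} gives \eqref{eq:20}. If $t=\frac13$, both coefficients in \eqref{eq:20a} equal $-\frac19=\frac12t(t-1)$.
\end{proof}

\begin{lemma}\label{lem:split}
If $V=V'\oplus V''$ is an orthogonal sum of $\fh$-invariant ideals, then $M$ is locally the corresponding product of Hermitian manifolds.
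\end{lemma}

\begin{proof}
The summands define $\nabla$-parallel distributions. By \eqref{eq:tor}, the tensor $g(\tau(x,y),z)$ has no components mixing them. By Koszul's formula the same is true of the difference between $\nabla$ and the Levi-Civita connection. So both distributions are Levi-Civita parallel, and the restriction of $J$ to either one is parallel along the other. Now apply the local de Rham theorem.
\end{proof}

Let $\cK$ be the space of Riemannian algebraic curvature tensors on $T_pM$ with values in $\fh$. Differentiating \eqref{eq:B1} gives
\begin{equation}\label{eq:K}
\nabla_xR\in\cK\qquad\text{for all }x\in T_pM.
\end{equation}
The values of the tensors in $\cK$ span an ideal $\fh'$ of $\fh$. We recall its structure from Riemannian holonomy theory (\cite{Ber,Sim}; see also \cite[Ch.~10]{Bes}). There are decompositions
\[
\fh'=\fh_1\oplus\dots\oplus\fh_r,\qquad V=V_0\oplus V_1\oplus\dots\oplus V_r,
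\]
the second one orthogonal, such that $\fh_i\ne0$ acts irreducibly on $V_i$ and trivially on the other summands. Each $\fh_i$ is $\mathfrak{su}(V_i)$, or is $\fsp(V_i)$, or contains the complex structure of $V_i$. The summands are the isotypic components of $\fh'$, so they are $\fh$-invariant. A tensor in $\cK$ vanishes when one of its arguments lies in $V_0\oplus\overline V_0$.

\begin{lemma}\label{lem:block}
We have $T(V_0,V_0)\subset V_0$, and $T(V_i,V_j)=0$ for distinct $i,j\geq1$. For each $i\ge1$ there is an $\fh$-invariant linear form $\lambda_i$ on $V_0$ such that $T_Z|_{V_i}=\lambda_i(Z)\operatorname{id}$ for $Z\in V_0$. Finally, either $T(V_i,V_i)=0$, or $\fh_i=\fsp(V_i)$ and $T(V_i,V_i)$ is a line $\C W_i\subset V_0$.
\end{lemma}

\begin{proof}
In all three cases the group generated by $\fh_i$ contains an element acting by a scalar $\zeta\ne1$ on $V_i$ and trivially on $V_i^\perp$. This element preserves $T$. Comparing eigenvalues gives the first two assertions and the inclusion $T(V_0,V_i)\subset V_i$. Since $\zeta^2\neq\zeta$, it also gives $T(V_i,V_i)\subset V_0$. Schur's lemma provides $\lambda_i$. The components of $T:\Lambda^2V_i\to V_0$ are $\fh_i$-invariant $2$-forms. A non-zero form of this kind exists only for $\fsp(V_i)$, including $\mathfrak{su}(2)=\fsp(1)$, and is unique up to scale.
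\end{proof}

By a \emph{quaternionic factor} we mean a local factor of $M$ with torsion algebra $V_i\oplus\C W_i$, where $W_i$ is central and spans $T(V_i,V_i)$.

\begin{proposition}\label{prop:block}
Let $t\ne0,\frac12$. Suppose that $\cJ=0$ and that all $\lambda_i$ vanish. Then $M$ is locally a product of a K\"ahler manifold, quaternionic factors and a $t$-GAS manifold.
\end{proposition}

\begin{proof}
Fix $i\ge1$. By Lemma \ref{lem:block}, $T(V_i,V_i^\perp)=0$ and $T(V,V)\subset V_0$. If $T(V_i,V_i)=0$, then $V_i$ gives a K\"ahler factor by Lemma \ref{lem:split}.

Otherwise take $0\ne X\in V_i$ and $Z\in V_i^\perp$. By \eqref{eq:tor} we have $\tau(X,\overline X)=\tau(Z,X)=0$ and $\tau(\overline X,Z)=tT_X^*Z$. So the $V_i^\perp$-component of \eqref{eq:B1} is
\[
R(X,\overline X)Z=t(2t-1)T_XT_X^*Z .
\]
Thus the derivation $R(X,\overline X)$ acts on the subalgebra $V_i^\perp$ as a non-zero multiple of the orthogonal projection to $\C W_i$. Its kernel there, $V'=(V_i\oplus\C W_i)^\perp$, is therefore a subalgebra. For $Z\in V'$ the derivation $T_Z$ kills $V_i$, and hence kills $W_i$. So $V_i\oplus\C W_i$ and $V'$ are invariant ideals, and a quaternionic factor splits off.

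After doing this for every $i$, we are left with a factor tangent to a subspace of $V_0$. The decomposition is parallel, so \eqref{eq:K} shows that $\nabla R=0$ at every point of this factor.
\end{proof}

\section{The torsion algebra when $t\ne0,1$}

Throughout this section $t\ne0,1$. A \emph{Malcev algebra} is an anticommutative algebra satisfying $\cJ(x,y,xz)=\cJ(x,y,z)x$. We use the following structure theory for finite-dimensional complex Malcev algebras \cite{Ku}. If the solvable radical is non-zero, there is a non-zero abelian ideal. If it is zero, the algebra is a direct sum of simple ideals. A simple Malcev algebra is either a Lie algebra or $\C^7$ with the octonionic cross product. The derivation algebra of the latter is the complex simple algebra of type $G_2$.

\begin{proposition}\label{prop:alg}
The torsion algebra is an orthogonal sum of $\fh$-invariant ideals
\[
V=\fn\oplus\fs_1\oplus\dots\oplus\fs_k,
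\]
where $T(\fn,T(\fn,\fn))=0$ and each $\fs_i$ is a simple Malcev algebra. If $t\neq\frac13$, each $\fs_i$ is a Lie algebra.
\end{proposition}

\begin{proof}
In this proof lower case letters denote elements of $V$, and $xy=T(x,y)$. By \eqref{eq:20}, each $D(x,y)$ lies in $\fh_\C$, so it is a derivation. From the definitions,
\begin{equation}\label{eq:D}
D(x,y)z=\cJ(x,y,z)+2(xy)z,\qquad \mathfrak S\,D(x,y)z=\cJ(x,y,z).
\end{equation}

\emph{Step 1: $V$ is a Malcev algebra} (compare \cite{Ya}). The derivation property of $D(x,y)$ says that
\[
\cJ(x,y,zw)-\cJ(x,y,z)w-z\cJ(x,y,w)+2\cJ(xy,z,w)=0 .
\]
Put $z=x$ and $\alpha(y,w)=\cJ(x,y,xw)$. Then $\alpha(y,w)+2\alpha(w,y)=x\cJ(x,y,w)$. The right side is skew in $y,w$. So $\alpha$ is skew, and $\alpha(y,w)=\cJ(x,y,w)x$.

\emph{Step 2: a linear splitting.} The span $\fd$ of the $D(x,y)$ is an ideal of $\fh_\C$. Now $\fh_\C$ is reductive, and its center acts diagonalizably. So $\fd$ and all its ideals act completely reducibly. By Engel's theorem,
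\begin{equation}\label{eq:nil}
\text{an ideal of $\fd$ consisting of nilpotent maps is zero.}
\end{equation}
Also $V=\fn\oplus\fs$, where $\fn$ is the common kernel of $\fd$ and $\fs=\fd V$. Both summands are $\fh$-invariant. So is $\fs^\perp$, whence $\fd\fs^\perp\subset\fs\cap\fs^\perp=0$ and $\fn=\fs^\perp$. By \eqref{eq:D}, $\fs=(VV)V$, which is an ideal.

\emph{Step 3: $\fn$ is an ideal and $V(\fn V)=0$.} Let $n\in\fn$. The equation $D(x,y)n=0$ can be written as $T_n(xy)=-(T_nx)y-x(T_ny)$, or as
\[
T_nT_x=-T_xT_n-T_{nx}.
\]
Taking $x=n$ gives $T_n^2=0$. Then $0=T_n^2(xy)=2(nx)(ny)$, so $T_{nx}T_n=0$, and hence $T_nT_xT_n=0$. It follows that $D(n,x)=-2T_xT_n$ has square zero. Since $\fd n=0$, the space $D(n,V)$ is an ideal of $\fd$, and it vanishes by \eqref{eq:nil}. Thus $x(ny)=0$ for all $x,y$. In particular $\fd$ kills $ny$, so $ny\in\fn$.

\emph{Step 4: $\fs$ has no abelian ideal $\fj\neq0$.} By Step 3, such a $\fj$ would be an ideal of $V$. The maps $D(x,a)$ with $a\in\fj$ send $V$ to $\fj$ and $\fj$ to zero. They span an ideal of $\fd$, so they vanish by \eqref{eq:nil}. Now \eqref{eq:D} gives
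\[
D(x,y)a=\cJ(a,x,y)=-2(ax)y=-2T_yT_xa .
\]
Hence $T_xT_y=-T_yT_x$ on $\fj$ for all $x,y$. So these operators generate a nilpotent algebra on $\fj$, and they have a common non-zero null vector there. This vector lies in $\fn\cap\fs=0$, a contradiction.

Therefore $\fs$ is a sum of simple ideals $\fs_i$. As $\fs_i\fs_i=\fs_i$, each is preserved by all derivations. The span of $D(\fs_i,\fs_i)$ is an ideal of $\fh_\C$ which maps $V$ onto $\fs_i$ and kills the other summands. The argument of Step 2 then shows that the sum is orthogonal. The last assertion follows from Lemma \ref{lem:20}.
\end{proof}

We next check that each simple algebra occurs. On a simple group, the left-invariant $(1,0)$-fields are Chern parallel and $T(X,Y)=-[X,Y]$. Moreover $T_X^*=-T_{\sigma X}$, where $\sigma$ is conjugation with respect to the compact form. So $T_X$ and $T_X^*$ are derivations, and \eqref{eq:conn} gives $\nabla^tT=0$ for all $t$, as observed in \cite{NZ2}.

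For $X^7$ we use the description in \cite{Ni}. For $x\in\R^7$ let $A_x\in\mathfrak{so}(7)$ be the map $y\mapsto x\times y$, and let $C_x=\left(\begin{smallmatrix}0&x\\{}^tx&0\end{smallmatrix}\right)$. These elements span a reductive complement $\fm$ to the Lie algebra of $\mathsf G_2$ in $\mathfrak{so}(7,1)$, and
\[
[A_x,A_y]_\fm=-A_{x\times y},\qquad [C_x,C_y]_\fm=-\tfrac13A_{x\times y},\qquad [A_x,C_y]=C_{x\times y}.
\]
Declare $Z_x=A_x+3\sqrt{-1}\,C_x$ to be of type $(1,0)$, with $\langle Z_x,Z_y\rangle$ a positive multiple of $x\cdot y$. By \eqref{eq:nom}, the canonical connection has torsion
\[
\tau(Z_x,Z_y)=-2Z_{x\times y},\qquad \tau(Z_x,\overline Z_y)=2\overline Z_{x\times y}+2Z_{x\times y}.
\]
This is \eqref{eq:tor} with $t=\frac13$ and $T(Z_x,Z_y)=-6Z_{x\times y}$, since then $T_{Z_x}^*Z_y=6Z_{x\times y}$. By Lemma \ref{lem:rec}, $X^7$ is $\frac13$-GAS.

\begin{proposition}\label{prop:simple}
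If the torsion algebra is simple, then $\nabla R=0$. Moreover $M$ is locally a simple group, or $t=\frac13$ and $M$ is locally $X^7$.
\end{proposition}

\begin{proof}
The algebra $\operatorname{Der}V$ is simple, acts irreducibly on $V$, and preserves a non-degenerate symmetric form $\beta$. Since $\fd$ is a non-zero ideal in it, $\fh_\C=\operatorname{Der}V$, and $\fh$ is a compact real form. Compact real forms are conjugate, and $\fh$ determines the Hermitian product up to scale. So we may identify $(V,T,g,\fh)$ with the corresponding data of one of the examples above.

If $S\in\cK$, then $S$ has the K\"ahler symmetries. So $\beta(S(X,\overline Y)Z,W)$ is symmetric in $X,Z$ and skew in $Z,W$, and therefore vanishes. Thus $\cK=0$, and $\nabla R=0$ by \eqref{eq:K}, both on $M$ and on the example. By \eqref{eq:B1} the difference of the two curvature tensors lies in $\cK$, so they agree.
\end{proof}

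\section{Twistor spaces}

In this section $t\neq0$. We first spell out construction (c) of the introduction. Put $\fp=\R^{2m}$, and write $\fk=\fk_0\oplus\ff$, where $\fk_0$ commutes and $\ff$ anticommutes with $J_0$. The twistor space $Z$ is the quotient of the $K$-frame bundle of $N$ by the centralizer of $J_0$. On that bundle, let $\theta_\fp$ be the solder form, and split the Levi-Civita form as $\hat\omega=\omega+\theta_\ff$ according to $\fk_0\oplus\ff$. The form $\theta_\fp+\theta_\ff$ identifies the tangent spaces of $Z$ with the orthogonal sum $\fp\oplus\ff$. The almost complex structure is $(x,u)\mapsto(J_0x,J_0u)$.

The form $\omega$ defines a connection on $Z$ preserving $g$ and $J$. The structure equations of $N$ show that its torsion is
\[
\tau(u,v)=0,\qquad \tau(u,x)=-ux,\qquad \tau(x,y)=R^N(x,y)_\ff\qquad(x,y\in\fp,\ u,v\in\ff).
\]
Define $T$ on $\fp\times\fp$, with values in $\ff$, by $t\,g(T(x,y),u)=g(ux,y)$, and put $T(\ff,\cdot)=0$. This tensor is complex bilinear, and it is the only one for which \eqref{eq:tor} can hold. The identities \eqref{eq:tor} then reduce to $\tau=(1-2t)T$ on $\fp\times\fp$, that is,
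\begin{equation}\label{eq:star}
t\,g\big(R^N(x,y)_\ff,u\big)=(1-2t)\,g(ux,y)\qquad(x,y\in\fp,\ u\in\ff).
\end{equation}
If this holds in all frames, then the connection is $\nabla^t$ by Lemma \ref{lem:rec}. Its torsion is then parallel, because its components are constant.

Each of the three kinds in the introduction satisfies \eqref{eq:star}. For a symmetric space we have $R^N(x,y)=-[x,y]$ and $g=\varepsilon\kappa$ on $\fp$. Since $\kappa$ is invariant and $[\fp,\fp]=\fk$, condition \eqref{eq:star} says exactly that $g=(2-\frac1t)\varepsilon\kappa$ on $\ff$.

For a quaternionic K\"ahler manifold of scalar curvature $s$, the $\fsp(1)$-part of $R^N(x,y)$ is
\[
-cs\sum_{\alpha=1}^3g(I_\alpha x,y)I_\alpha,
\]
where $I_1,I_2,I_3$ is a quaternionic triple and $c>0$ depends only on the dimension \cite[Ch.~13, 14]{Bes}. So \eqref{eq:star} holds for exactly one radius of the fibre when $s\,t(2t-1)>0$.

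For a split twistor space $R^N(x,y)_\ff=0$, which is \eqref{eq:star} with $t=\frac12$.

The symmetric twistor spaces and the spaces $\R^{2m}\times F$ are homogeneous, and $\omega$ is their canonical connection. So they are $t$-GAS.

\begin{proposition}\label{prop:tw}
Suppose that $T(V,T(V,V))=0$. Then $M$ is locally a twistor space, and \eqref{eq:star} holds on the corresponding open set. Furthermore:
\begin{enumerate}
\item[(i)] If $t=\frac12$, the twistor space is split.
\item[(ii)] If $t\neq\frac12$ and $M$ is a quaternionic factor, the twistor space is quaternionic of type $t$.
\item[(iii)] If $\nabla R=0$, then $M$ is locally the product of a Hermitian symmetric space with symmetric twistor spaces of type $t$ when $t\ne\frac12$, and with a space $\R^{2m}\times F$ when $t=\frac12$.
\end{enumerate}
\end{proposition}

For $t=1$, part (ii) is due to Alexandrov \cite{Al}.

\begin{proof}
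Let $\fz=T(V,V)$ and $\fv=\fz^\perp$. Let $\ff,\fp\subset T_pM$ be the real subspaces underlying $\fz,\fv$, and put $J_0=J|_\fp$. By \eqref{eq:tor},
\[
\tau(\ff,\ff)=0,\qquad\tau(\ff,\fp)\subset\fp,\qquad \tau|_{\fp\times\fp}=(1-2t)T .
\]
For $u\in\ff$ put $\iota_u=-\tau(u,\cdot)|_\fp$. For $W\in\fz$ and $X,Y\in\fv$ we have $\iota_WX=0$, $\iota_W\overline X\in\fv$ and $g(\iota_W\overline X,\overline Y)=t\langle W,T(X,Y)\rangle$. So $\iota$ is injective, each $\iota_u$ is skew and anticommutes with $J_0$, and $\iota_{Ju}=J_0\iota_u$.

Let $E$ be the derivation equal to $J$ on $\fp$ and to $2J$ on $\ff$, and let $\fk_0=\fh+\R E$. Since $\fv$ generates $V$, the algebra $\fk_0$ acts faithfully on $\fp$. We regard it as a subalgebra of $\mathfrak{so}(\fp)$, so that $E=J_0$. The map $\iota$ is $\fk_0$-equivariant.

Let $x,y\in\fp$ and $u,v\in\ff$. The $\fp$-component of \eqref{eq:B1} for $x,y,u$ is $R(u,x)y=R(u,y)x$. As $R(u,x)$ is skew, it follows that $R(u,x)$ vanishes on $\fp$, and hence vanishes. Taking also the $\fp$-component of \eqref{eq:B1} for $u,v,x$, we obtain
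\begin{equation}\label{eq:Rtw}
R(u,x)=0,\qquad R(u,v)=-[\iota_u,\iota_v].
\end{equation}
In particular $\fk=\fk_0\oplus\iota(\ff)$ is a subalgebra of $\mathfrak{so}(\fp)$ containing $J_0$.

Let $\mathcal F$ be the holonomy bundle of $\nabla$, extended to the group generated by $\fk_0$. Denote its solder form by $\theta_\fp+\theta_\ff$ and its connection form by $\omega$, and put $\hat\omega=\omega+\iota(\theta_\ff)$. The structure equations of $\nabla$ and \eqref{eq:Rtw} give
\begin{equation}\label{eq:cartan}
d\theta_\fp+\hat\omega\wedge\theta_\fp=0,\qquad d\hat\omega+\hat\omega\wedge\hat\omega=\tfrac12R^N(\theta_\fp,\theta_\fp),
\end{equation}
where $R^N(x,y)=R(x,y)+\iota_{\tau(x,y)}$. By the first equation, the distribution $\ff$ is integrable and $|\theta_\fp|^2$ descends to a metric on the local leaf space $N$. By Cartan's lemma, the natural map from $\mathcal F$ to the orthonormal frame bundle of $N$ pulls the Levi-Civita form back to $\hat\omega$.

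Now $(\theta_\fp,\hat\omega)$ is a coframe of $\mathcal F$ with values in $\fp\oplus\fk$. So this map identifies $\mathcal F$ locally with an open subset of a parallel $K$-structure on $N$. Hence $M$ is locally the associated twistor space, with the same metric, complex structure and connection. In particular \eqref{eq:star} holds. From now on we identify $\ff$ with $\iota(\ff)$.

(i) If $t=\frac12$, then $\tau(\fp,\fp)=0$, and the $\ff$-component of \eqref{eq:B1} for $x,y,u$ gives $R(x,y)u=0$. So $R^N$ takes values in $\{A\in\fk_0:[A,\ff]=0\}$. This is an ideal of $\fk$ which acts trivially on $F$. Thus the bundle $Z\to N$ is flat, and each of its points extends to a parallel complex structure.

(ii) Here $\ff$ is two-dimensional and commutes with $\fsp(V_i)$, so $\R J_0\oplus\ff=\fsp(1)$. Thus $K\subset\mathsf{Sp}(V_i)\mathsf{Sp}(1)$ and $F$ is the twistor sphere. By \eqref{eq:star}, the $\fsp(1)$-part of $R^N(x,y)$ agrees with a fixed constant multiple of $\sum g(I_\alpha x,y)I_\alpha$ modulo $\R I$, for every $I$ in an open subset of that sphere. So the two are equal. In real dimension four this means that $N$ is Einstein and half conformally flat. In all dimensions \eqref{eq:star} now gives the sign of the scalar curvature and the radius of the fibre.

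(iii) By Lemma \ref{lem:split}, the subspace $\{X\in\fv:T_X=0\}$ gives a K\"ahler factor, which is locally symmetric. We may therefore assume that $T_X\neq0$ for all non-zero $X\in\fv$.

By \eqref{eq:20} and \eqref{eq:Rtw}, $R$ has type $(1,1)$ and is annihilated by $E$. As $R$ and $\tau$ are parallel, $R^N$ is a constant function on $\mathcal F$. So $N$ is locally symmetric and $\fk$ annihilates $R^N$. Recall that a skew map annihilating the curvature of a symmetric space preserves the Euclidean factor, and acts on its complement by an element of the holonomy algebra.

Let $t\ne\frac12$. Then $R^N(x,\cdot)_\ff\ne0$ for $x\ne0$, so $N$ has no Euclidean factor and $\fk$ is its holonomy algebra. Thus $\fp$, $\fk$, $J_0$ and $\ff$ split according to the irreducible factors $N_j$. If $g=\varepsilon_j\kappa$ on $\fp_j$, then \eqref{eq:star} gives $g(v,u)=(2-\frac1t)\varepsilon_j\kappa(v,u)$ for $v\in\ff_j$ and $u\in\ff$. So the $\ff_j$ are mutually orthogonal. Each is non-zero, and the positivity of $g$ on it determines the type of $N_j$. Hence $M$ is locally a product of symmetric twistor spaces of type $t$.

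Let $t=\frac12$. The holonomy algebra of $N$ commutes with $J_0$, while $\ff$ anticommutes with it. So $\ff$ acts trivially on the non-Euclidean part of $\fp$, and $T$ vanishes there. By our assumption this part is zero, and $N$ is flat.
\end{proof}

\section{The Bismut connection}

Now let $t=1$. By Lemma \ref{lem:20}, $V$ is a Lie algebra and $R$ has type $(1,1)$. The tensor $H(x,y,z)=g(\tau(x,y),z)$ is a $3$-form of type $(2,1)+(1,2)$, so
\begin{equation}\label{eq:type}
H(x,y,z)=H(x,Jy,Jz)+H(Jx,y,Jz)+H(Jx,Jy,z).
\end{equation}
As for any metric connection with parallel skew torsion, $R$ is symmetric in its two pairs of arguments \cite{CMS}, so that $R\in S^2\fh$. Define
\[
\fa(M)=\{a\in T_pM:\ \fh a=0,\ \ g(T(V,V),a)=0\}.
\]
This space is $J$-invariant. The second condition is equivalent to $[\tau(a,\cdot),J]=0$. We call $M$ \emph{reduced} if $\fa(M)=0$. The next lemma is a local variant of the reduction in \cite{BP}, with no assumption on the curvature.

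\begin{lemma}\label{lem:ext}
{\rm(i)} Let $M$ be an abelian extension of a manifold $B$ with parallel Bismut torsion. Then $M$ has parallel Bismut torsion, and its curvature is
\begin{equation}\label{eq:ext}
R(x,y)=R^B(x,y)+\Phi_{d\theta(x,y)}.
\end{equation}
It is $1$-GAS if and only if $B$ is.

{\rm(ii)} Every $M$ with parallel Bismut torsion is locally an abelian extension, with $\fa=\fa(M)$, of a product $\C^k\times B'$ in which $B'$ has parallel Bismut torsion and is reduced.
\end{lemma}

\begin{proof}
(i) The $2$-form $g(\Phi_a\cdot,\cdot)$ is parallel, so its exterior derivative is $-\mathfrak S\,H^B(x,y,\Phi_az)$. It is also closed, so $\Phi_a$ annihilates $\tau^B$. Let $\nabla$ be the connection which equals $\nabla^B+\Phi_\theta$ on the horizontal bundle and makes the fundamental fields $a\in\fa$ parallel. It preserves $g$ and $J$. For horizontal $x,y$ and $a,b\in\fa$, its torsion is
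\[
\tau(x,y)=\tau^B(x,y)+d\theta(x,y),\qquad\tau(a,x)=\Phi_ax,\qquad\tau(a,b)=0 .
\]
This is totally skew and has no $(3,0)$-part. So $J$ is integrable and $\nabla$ is the Bismut connection. The torsion is parallel because each $\Phi_a$ annihilates $\tau^B$ and every $\Phi_b$. Formula \eqref{eq:ext} holds because the $\Phi_a$ are parallel and commute. Finally, $\Phi_a$ commutes with the holonomy algebra $\fh_B$, so it annihilates $R^B\in S^2\fh_B$. Hence $\nabla R$ is the pull-back of $\nabla^BR^B$.

(ii) Extend $a\in\fa=\fa(M)$ to a parallel field and put $\Phi_a=\tau(a,\cdot)$. This endomorphism is parallel and skew, and it commutes with $J$. The Lie derivative is $L_a=\nabla_a-\Phi_a$. So $a$ is a holomorphic Killing field. It therefore preserves $\tau$, and so $\Phi_a$ annihilates $\tau$. Consequently $\Phi_a$ preserves $\fa$. Since $H$ vanishes on $\fa$, we get $\Phi_a\fa=0$. Thus the fields in $\fa$ commute, and $[\Phi_a,\Phi_b]=\Phi_{\Phi_ab}=0$.

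Let $B$ be the local quotient by these fields, and let $\theta$ be the orthogonal projection to $\fa$. Then $d\theta$ is the $\fa$-component of $\tau$. The connection $\nabla-\Phi_\theta$ on $\fa^\perp$ is invariant under the flows and agrees with $L_a$ in the direction $a$. So it descends to a Hermitian connection on $B$, whose torsion form is $H|_{\fa^\perp}$. This is the Bismut connection of $B$, and it makes $H|_{\fa^\perp}$ and all $\Phi_a$ parallel. Hence $M$ is locally an abelian extension of $B$.

The $\Phi_a$ preserve $\fa(B)$. A vector of $\fa(B)$ killed by all of them lifts to a parallel field $b$ on $M$ with $H(b,X,Y)=0$ for all $X,Y\in V$. It thus lies in $\fa\cap\fa^\perp=0$. As the $\Phi_a$ are skew, it follows that $\fa(B)$ is spanned by the vectors $\Phi_ab$ with $b\in\fa(B)$.

Put $\Psi_b=\tau^B(b,\cdot)$ for $b\in\fa(B)$. By the first paragraph of (ii), applied to $B$, these maps commute with each other. So $C=[\Phi_a,\Psi_b]=\Psi_{\Phi_ab}$ commutes with $\Psi_b$, and $\tr C^2=\tr(\Phi_a[\Psi_b,C])=0$. Since $C$ is skew, $C=0$. Therefore $\tau^B(\fa(B),\cdot)=0$. By Lemma \ref{lem:split}, $\fa(B)$ gives a flat K\"ahler factor, and the other factor is reduced.
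\end{proof}

\begin{lemma}\label{lem:levi}
Every Levi bundle is $1$-GAS.
\end{lemma}

\begin{proof}
Let $\fu$ be the Lie algebra of $U$, and extend $q$ complex bilinearly to $\fk_\C$. On the real Lie algebra $\fu\oplus\fk_\C$ consider the invariant form
\begin{equation}\label{eq:Q}
Q=q\oplus(-2\operatorname{Re}q).
\end{equation}
The $Q$-orthogonal complement $\fm$ of the isotropy algebra is spanned by $\fl^\perp$ and the elements $(2y,y)$ and $(0,\sqrt{-1}\,y)$ with $y\in\fk$. Modulo the isotropy algebra, $(2y,y)\equiv(0,-y)$. It follows that $Q|_\fm$ is the metric of $P$. Since $Q$ is invariant, the canonical connection of $\fm$ has totally skew torsion.

Complexify the real algebra $\fk_\C$ by $z\mapsto(z,\overline z)\in\fk_\C\oplus\fk_\C$. Then
\begin{equation}\label{eq:V}
V=\fn\oplus\{(y,0,y):y\in\fk_\C\},
\end{equation}
where $\fn\subset\fu_\C$ is the $(1,0)$-space of $U/L$. This is a subalgebra, so $J$ is integrable. Hence the canonical connection is the Bismut connection.
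\end{proof}

\begin{proposition}\label{prop:red}
A reduced $1$-GAS manifold is locally $\Omega\times P$, where $\Omega$ is a Hermitian symmetric space of non-compact type and $P$ is a Levi bundle.
\end{proposition}

\begin{proof}
Let $\fg=\fh\oplus\fm$ be the transvection algebra. By a theorem of Kostant \cite{Ko}, it has a non-degenerate invariant symmetric form $Q$ with $Q|_\fm=g$ and $Q(\fh,\fm)=0$. In this proof $\perp$ refers to $Q$. Steps 2 and 3 are modelled on the classification of Lagrangian subalgebras of reductive Lie algebras \cite{De}.

\emph{Step 1: $\fg$ is semisimple.} Suppose that $A+x$ is central, with $A\in\fh$ and $x\in\fm$. Then $\fh x=0$ and $\tau(x,\cdot)=A$. So $x\in\fa(M)=0$, and $A=0$. Thus $\fg$ has no center.

Suppose that $\fj\neq0$ is an abelian ideal. If $\fj\cap\fj^\perp=0$, then $\fj$ is a direct summand, and so it is central. We may therefore replace $\fj$ by $\fj\cap\fj^\perp$ and assume that it is isotropic. Then $\fj\cap\fm=0$. Also $\fj\cap\fh=0$, since its elements act on $\fm$ by nilpotent skew maps. Hence
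\[
\fj=\{A+\mu(A):A\in\fc\}
\]
for an ideal $\fc\neq0$ of $\fh$ and an injective $\fh$-equivariant map $\mu:\fc\to\fm$. By the invariance of $Q$ we have $[\fj,\fj^\perp]=0$. Taking $\fm$-components gives
\begin{equation}\label{eq:mu}
\tau(\mu(A),y)=Ay\quad\text{for }y\in\fm,\ y\perp\mu(\fc),\qquad\qquad \tau(\mu(A),\mu(A'))=2\mu([A,A']).
\end{equation}

The skew form $g(J\mu(A),\mu(A'))$ on $\fc$ is invariant, so it vanishes when $A\in[\fc,\fc]$. Take $A_1,A_2,A_3\in[\fc,\fc]$ and put $x_i=\mu(A_i)$. The expression $\varphi=g(\mu([A_1,A_2]),\mu(A_3))$ is alternating. By \eqref{eq:mu}, the left side of \eqref{eq:type} for $x_1,x_2,x_3$ is $2\varphi$, while each term on the right is $\varphi$. So $\varphi=0$. As $[\fc,\fc]$ is semisimple, it must vanish.

Thus $\fc$ is central in $\fh$, and $\fh\mu(\fc)=0$. Now \eqref{eq:mu} says that $\tau(\mu(A),\cdot)=A$ on all of $\fm$. So $\mu(\fc)\subset\fa(M)=0$, a contradiction.

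\emph{Step 2: a parabolic subalgebra.} In $\fg_\C=V\oplus\fh_\C\oplus\overline V$ we have $[X,Y]=T(X,Y)$ for $X,Y\in V$. So $\fq=\fh_\C\oplus V$ is a subalgebra, with $\fq^\perp=V$. Being reduced means that $[\fq,V]=V$. If $\xi$ normalizes $\fq$, then $Q(\xi,[\fq,V])=0$, so $\xi\in\fq$. Hence $\fq$ is its own normalizer, and in particular it is algebraic.

By the nilradical of an algebraic subalgebra we mean the ideal formed by the nilpotent elements of its radical. The quotient by it is reductive. The nilradical is orthogonal to the subalgebra for every trace form of $\fg_\C$. The same then holds for $Q$, which is a linear combination of the Killing forms of the simple ideals.

Let $\fn$ be the nilradical of $\fq$, so that $\fn\subset V$. Let $\hat\fq\supset\fq$ be the normalizer of $\fn$. The nilradical of $\hat\fq$ contains $\fn$, and it lies in $\hat\fq^\perp\subset V\subset\fq$. So it equals $\fn$. A subalgebra of a complex semisimple algebra which is the normalizer of its own nilradical is parabolic \cite[Ch.~VIII, \S10, Theorem 2]{Bou}. Hence $\hat\fq$ is parabolic, and $\hat\fq=\fn^\perp$ by a dimension count.

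Let $V'$ be the Hermitian complement of $\fn$ in $V$. Then $\hat\fq=\fq\oplus\overline{V'}$. So
\[
\fl_\C:=\hat\fq\cap\overline{\hat\fq}=V'\oplus\fh_\C\oplus\overline{V'}
\]
is a Levi factor of $\hat\fq$, with real form $\fl\subset\fg$. The subalgebra $\fq'=\fq\cap\fl_\C=\fh_\C\oplus V'$ is isomorphic to $\fq/\fn$, so it is reductive. Its ideal $V'=[\fq',V']$ is therefore semisimple. The center of $\fl_\C$ is orthogonal to $[\fl_\C,\fl_\C]\supset V'+\overline{V'}$, so it lies in $\fh_\C$.

\emph{Step 3: the simple ideals of $\fl_\C$.} Let $\fs$ be a simple ideal of $V'$. Since $\fl_\C/\fq'\cong(V')^*$, the $\fs$-module $\fl_\C$ is the sum of two copies of $\fs$ and a trivial module. On each simple ideal of $\fl_\C$, the form $Q$ is a non-zero multiple of the Killing form. As $\fs$ is isotropic, it projects non-trivially to at least two of these ideals, and hence to exactly two. Each of the two is the sum of the image of $\fs$ and its centralizer, so by simplicity it equals that image. Thus $\fs$ is the graph of an isomorphism between two simple ideals of $\fl_\C$, and this isomorphism changes the sign of $Q$. Distinct ideals $\fs$ commute, so they use disjoint pairs.

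Form a graph whose vertices are the simple ideals of $\fl_\C$. Draw a red edge for each simple ideal of $V'$ and a blue edge for each simple ideal of $\overline{V'}$. Every vertex meets at most one edge of each color, so each component is an alternating path or cycle. As $\fq'$ is the orthogonal complement of $V'$ in $\fl_\C$, it consists of the elements whose components correspond along all red edges. Hence $\fh_\C=\fq'\cap\overline{\fq'}$ consists of those whose components correspond along all edges.

Every component of the graph supports a non-zero element of $\fh_\C$. This is clear for a path. For a cycle it holds because every automorphism of a complex simple Lie algebra fixes a non-zero vector (apply \cite{BM} to its semisimple part). If all vertices of the component met a red edge, this element would lie in $V'\cap\fh_\C=0$. The same applies to blue edges. So every component is a path with an even number $2m\ge0$ of edges.

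The diagonal of such a path is a simple ideal of $\fh_\C$, so it is the complexification of a compact simple ideal $\fc$ of $\fh$. Complex conjugation therefore preserves the path. It exchanges the colors, so it reverses the path. Number the vertices $-m,\dots,m$ and identify each with $\fc_\C$. Conjugation becomes $(y_j)\mapsto(\overline{y_{-j}})$. On the $j$-th vertex $Q=(-1)^j\lambda\kappa$, where $\kappa$ is the Killing form of $\fc$ and $\lambda$ is real.

For $1\le j\le m$ and $0\ne y\in\fc$, consider the element with $y_{\pm j}=\pm\sqrt{-1}\,y$ and no other components. It is real and orthogonal to $\fh$, so it lies in $\fm$. Its square length is
\[
-2(-1)^j\lambda\,\kappa(y,y)>0 .
\]
This forces $m\le1$, and $\lambda<0$ if $m=1$. So there are two possibilities for a component. It may be a single vertex, contained in $\fh_\C$. Otherwise it has three vertices, its real form is $\fc\oplus\fc_\C$, and $Q$ has the form \eqref{eq:Q} there, with $q=\lambda\kappa$ positive definite on the middle vertex $\fc$. After ordering the two ends suitably, its intersection with $V'$ is as in \eqref{eq:V}.

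\emph{Step 4: the simple ideals of $\fg$.} Both $\fn$ and $\fl_\C$ are sums of their intersections with the simple ideals of $\fg_\C$. Let $\fg_j$ be a simple ideal of $\fg$, and put $\fl_j=\fl\cap\fg_j$ and $\fn_j=\fn\cap(\fg_j)_\C$.

Suppose that $\fn_j=0$. Then $\fg_j\subset\fl$, and $\fg_j\not\subset\fh$ because $\fh$ acts faithfully on $\fm$. So $\fg_j$ is one of the summands $\fc$ or $\fc_\C$ of a three-vertex component.

Suppose that $\fn_j\ne0$. Then $\fl_j$ has a non-zero center. This center lies in $\fh$, so its elements are semisimple with imaginary eigenvalues. If $\fg_j$ were a complex algebra, this center would be a complex subspace, which is impossible. Hence $(\fg_j)_\C$ is simple, it is generated by $\fn_j+\overline{\fn_j}$, and $Q$ is a real multiple $\nu$ of its Killing form.

The grading defined by the parabolic subalgebra is the eigenspace decomposition of $\ad\xi$ for some $\xi$ in the center of $\fl_j$. Choose a Cartan decomposition $\fg_j=\fk_j\oplus\fp_j$ with $\xi\in\fk_j$. Both $\fl_j$ and $\fn_j$ split accordingly. Recall that $Q(X,\overline X)>0$ for $0\ne X\in\fn_j$.
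\begin{itemize}
\item If $\nu<0$, then $\fn_j\subset(\fk_j)_\C$. So $\fg_j$ is compact and $Q$ is positive definite on it.
\item If $\nu>0$, then $\fn_j\subset(\fp_j)_\C$, and $[\fl_j\cap\fp_j,\fn_j]\subset\fn_j\cap(\fk_j)_\C=0$. So $\fl_j\cap\fp_j$ is central in $\fg_j$, and it vanishes. Thus $\fl_j=\fk_j$, and $(\fg_j,\fk_j)$ is a Hermitian symmetric pair of non-compact type. As $Q$ is negative definite on $\fk_j$, Step 3 gives $\fk_j\subset\fh$.
\end{itemize}

The ideals with $\fn_j\ne0$ and $\nu>0$ give the factor $\Omega$. In both of the last two cases $\fl_j$ is compact, so it contains no end vertices. Let $\fu$ be the sum of the compact simple ideals of $\fg$, on which $q=Q$ is positive definite. Let $\fk\subset\fl\cap\fu$ be the sum of the middle vertices. The ideal complementary to the Lie algebra of $\Omega$ is then $\fu\oplus\fk_\C$. Its isotropy algebra is the graph of the projection $\fl\cap\fu\to\fk$, and $Q$ and $V$ are given by \eqref{eq:Q} and \eqref{eq:V}. These are the data of a Levi bundle.
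\end{proof}

\section{Proofs of the main results}

We have seen that all the spaces in Theorems \ref{thm:AS} and \ref{thm:PT} have the stated properties: see \S3, \S4 and Lemmas \ref{lem:ext} and \ref{lem:levi}. For $t=0$, recall that a complex Lie group with a left-invariant metric is Chern flat with parallel torsion. It remains to show that there are no other spaces.

\begin{proof}[{\bf Proof of Theorem \ref{thm:AS}}]
For $t\ne1$ it suffices to identify $M$ locally, because the models are complete and simply-connected. If $t\ne0,1$, we split $M$ by Proposition \ref{prop:alg} and Lemma \ref{lem:split}. The factors are identified by Propositions \ref{prop:simple} and \ref{prop:tw}(iii).

The case $t=0$ is in \cite{NZ2}, and we include a short proof. Here $R\in\cK$, so $\fh'=\fh$ and $V_0$ is the nullity of $R$. The second Bianchi identity gives $R(T(X,Y),\overline Z)=0$. Hence $T(V,V)\subset V_0$ and all $\lambda_i$ vanish. On $V_i$ the tensor $R$ is the curvature of a non-flat irreducible symmetric space, so it is not Ricci flat and $\fh_i\neq\fsp(V_i)$. By Lemmas \ref{lem:block} and \ref{lem:split}, each $V_i$ with $i\ge1$ gives a K\"ahler factor. The remaining factor has a parallel holomorphic unitary frame with constant brackets, so it is locally a complex Lie group.

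Let $t=1$. By Lemma \ref{lem:ext} and Proposition \ref{prop:red}, $M$ is locally an abelian extension of $B=\C^k\times\Omega\times P$. Write $M=G/G_p$, where $G$ is the simply-connected group of the transvection algebra $\fg$ and $G_p$ is connected. Split $\fg=(\fh\oplus\fa)\oplus\fa^\perp$, where $\fa^\perp$ is the complement of $\fa$ in $\fm$. The subalgebra $\fh\oplus\fa$ acts on $\fa^\perp$ by $A+a\mapsto A-\Phi_a$, annihilating $g,J,\tau^B$ and $R^B$. By \eqref{eq:nom} and \eqref{eq:ext}, this map and the identity of $\fa^\perp$ define a homomorphism from $\fg$ to the Lie algebra of holomorphic isometries of $B$.

Thus $G$ acts transitively on $B$. The stabilizer $G'$ has Lie algebra $\fh\oplus\fa$, and it is connected because $B$ is simply-connected. Since $\fa$ is central in $\fh\oplus\fa$, the map $M=G/G_p\to G/G'=B$ is a principal bundle with connected abelian group $G'/G_p$. It agrees with the local extension near $p$, and hence everywhere by homogeneity.
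\end{proof}

The extensions in Theorem \ref{thm:AS}(iv) can be listed. Each $\Phi_a$ preserves the factor $\C^k$, where these maps can be diagonalized simultaneously. On the reduced factor $\Omega\times P$, the map $\Phi_a$ defines a derivation of the semisimple transvection algebra which kills the isotropy algebra and preserves $\fq$. This derivation is inner, and $\fq$ is self-normalizing. So it comes from the center $\fz$ of the isotropy algebra. Hence $\Phi$ is a linear map
\[
\Phi:\fa\longrightarrow\fu(1)^k\oplus\fz .
\]
Conversely, any such map defines a closed $\fa$-valued $(1,1)$-form on $B$, with parallel and commuting components. It is the curvature of a principal bundle exactly when its periods form a discrete subgroup $\Lambda\subset\fa$. The simply-connected extension then has group $\fa/\Lambda$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:PT}}]
Let $t\ne0,1$. By Propositions \ref{prop:alg} and \ref{prop:simple}, we may assume that $T(V,T(V,V))=0$. For $t=\frac12$ apply Proposition \ref{prop:tw}(i). Otherwise note that $\cJ=0$, and that all $\lambda_i$ vanish because each $T_Z$ is nilpotent. So Proposition \ref{prop:block} applies, and its factors are identified by Proposition \ref{prop:tw}(ii) and (iii).

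Let $t=1$. By Lemma \ref{lem:ext}(ii), it suffices to decompose a reduced manifold. We claim that all $\lambda_i$ vanish on such a manifold. By the Jacobi identity, $\lambda_i$ vanishes on $T(V_0,V_0)$ and on $T(V_j,V_j)$ for $j\ne0,i$. If $T(V_i,V_i)=\C W_i$, the derivation $T_{W_i}$ gives $0=T_{W_i}W_i=2\lambda_i(W_i)W_i$. So the vector of $V_0$ dual to $\lambda_i$ is orthogonal to $T(V,V)$. It is also $\fh$-invariant, so it is zero, and the claim follows.

Now apply Proposition \ref{prop:block}. The quaternionic factors are identified by Proposition \ref{prop:tw}(ii). The $1$-GAS factor is reduced, so it is identified by Proposition \ref{prop:red}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:low}}]
The spaces $\C^k$ and $\R^{2m}\times F$ have compact quotients by translations. Every other factor is homogeneous, with compact isotropy, under a linear semisimple group. Such a group has torsion-free cocompact lattices \cite{Bo}.

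The only simple Malcev algebra of dimension at most four is $\mathfrak{sl}_2(\C)$. For a twistor factor with no K\"ahler factor, $T:\Lambda^2\fv\to\fz$ is onto and $T_X\neq0$ for $0\ne X\in\fv$. In dimension at most four this forces $\dim\fv=2$ and $\dim\fz=1$. The base is then a symmetric space of real dimension four, which is flat if $t=\frac12$ and irreducible otherwise.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:AK}}]
(i) The metric is balanced when $\tr T_X=0$ for all $X$. This holds on each summand in Proposition \ref{prop:alg}.

On a simple summand, \eqref{eq:20} gives $\Ric(X,Y)=t(t-1)\tr(T_XT_Y)$, which is not identically zero. On the nilpotent summand, \eqref{eq:Rtw} gives $\Ric(u,u)=-\tr(\ad_u^2|_\ff)$ for $u\in\ff$. This is positive for $u\ne0$, because $\ad_u$ is skew on $\fk$ and $[u,J_0u]=-2J_0u^2\neq0$. So $\Ric=0$ implies $T=0$. The last assertion follows since a Ricci flat symmetric space is flat.

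(ii) Let $B=\C\mathbb P^2\times\C\mathbb P^2$, with Fubini-Study metrics $g_1,g_2$ of Einstein constant $1$. Let $J_i$ be the complex structure of the $i$-th factor, extended by zero, and put $\omega_i=g_i(J_i\cdot,\cdot)$. In $\fa=\C$ take $v_1=1$ and $v_2=e^{2\pi\sqrt{-1}/3}$, so that $g(v_1,v_2)=-\frac12$. The periods of $\omega_1v_1+\omega_2v_2$ form the lattice $\Lambda=6\pi(\mathbb Zv_1+\mathbb Zv_2)$. The $\C/\Lambda$-bundle with this curvature is the product $S^5\times S^5$ of the two Hopf bundles. By Lemma \ref{lem:ext}(i) it is $1$-GAS, and
\[
R=R^B+\sum_{i,j=1}^2g(v_i,v_j)\,\omega_i\otimes J_j .
\]
Its third Ricci curvature is $\sum_i(1-|v_i|^2)g_i=0$. Its first Ricci curvature is
\[
\sqrt{-1}\sum_i\big(-1+2|v_i|^2+2g(v_1,v_2)\big)\omega_i=0 .
\]
But $R\ne0$, since it contains the mixed term $-\frac12\omega_1\otimes J_2$. Products with flat tori give examples in all higher dimensions.
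\end{proof}

\end{document}
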